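\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\ep}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\reach}{reach}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\av}{av}

\begin{document}

\title{On DC stratifications of sets with positive reach and of WDC sets}
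\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every compact set $A\subset\R^d$ with positive reach is a finite disjoint union of relatively open subsets of DC surfaces, and that the same is true of $\partial A$. The number of parts is at most $N(d)(1+\diam A/\reach A)^d$, which is the optimal order. Further, any two points in one component of $\partial A$ can be joined in $\partial A$ by a curve with finite turn. This answers two questions of Rataj and Zaj\'\i\v cek in all dimensions. We also characterize compact DC neighbourhood retracts and deduce the conjecture of Pokorn\'y, Rataj and Zaj\'\i\v cek that every compact WDC set has a finite DC stratification.
\end{abstract}

\maketitle

\section{Introduction}

Sets with positive reach were introduced by Federer \cite{Fe} as a common setting for the curvature measures of convex bodies and of smooth submanifolds. Their local structure can be much wilder than these two examples suggest. We begin by recalling what is known about it.

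For $A\subset\R^d$ with positive reach, put $A^{(k)}:=\{a\in A:\dim\Nor(A,a)\ge d-k\}$. Rataj and Zaj\'\i\v cek \cite[Theorems 5.9 and 7.5]{RZ} proved the following.
\medskip

{\bf (A)}\quad {\it The boundary $\partial A$ is locally covered by finitely many semiconcave hypersurfaces. If $0<k=\dim A<d$, then $A\setminus A^{(k-1)}$ is a $C^{1,1}$ manifold, and $A$ and $A^{(k-1)}$ are locally covered by finitely many DC surfaces of dimension $k$ and $k-1$, respectively.}
\medskip

They also described the planar and the one-dimensional sets with positive reach. Lytchak \cite{Ly} later showed that a $k$-dimensional $A$ is $C^{1,1}$ equivalent to a convex body near each point with a $k$-dimensional tangent cone. Recently the case $\dim A=2$ was described completely in \cite{RZ2}, where it is also shown that a $k$-dimensional $A$ is covered by countably many $k$-dimensional $C^{1,1}$ surfaces. For the larger class of WDC sets, defined in \cite{PR}, Pokorn\'y, Rataj and Zaj\'\i\v cek \cite{PRZ} obtained an analogue of (A).
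\medskip

{\bf (B)}\quad {\it A compact WDC set of dimension $k\geq1$ is the union of a relatively open $k$-dimensional DC manifold and a set covered by finitely many DC surfaces of dimension $k-1$.}
\medskip

The covering surfaces in (A) and (B) need not lie in the set, and may meet it, for instance, in a Cantor set. So these results do not say of which pieces the singular part is made. This led to the following problem \cite[Section 7]{RZ}.

\begin{question}
Is every compact subset of $\R^d$ with positive reach a finite disjoint union of relatively open subsets of DC surfaces?
\end{question}

The answer is positive for $d=2$. For $d\ge3$, even the weaker version with DC manifolds was left open in \cite{RZ}. In \cite{PRZ} this weaker version was conjectured for all compact WDC sets, and proved in the plane. Our first main result (Theorem \ref{main}) answers the Question, with uniform bounds and without compactness.
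\medskip

{\bf (C)}\quad {\it If $A\subset\R^d$ and $\reach A\ge\tau>0$, then each of the sets $A$, $\partial A$ has a partition into relatively open subsets of DC surfaces such that the parts of dimension $\le m$ have a closed union for each $m$, and each ball of radius $\tau$ meets at most $N(d)$ parts.}
\medskip

The coverings by DC surfaces in (A) follow from (C), see Remark \ref{recover}. The same construction settles the problem raised for $d\ge 3$ in \cite[Remark 6.7]{RZ}.
\medskip

{\bf (D)}\quad {\it If $A$ has positive reach, any two points in one component of $\partial A$ can be joined in $\partial A$ by a curve with finite turn.}
\medskip

The idea is to replace the metric projection by DC mappings into $A$. Our second main result (Theorem \ref{retract}) says exactly when a DC retraction exists.
\medskip

{\bf (E)}\quad {\it A compact set $A$ is a DC neighbourhood retract if and only if there is a continuous retraction $T$ of a neighbourhood onto $A$ such that $|T(x)-x|$ is majorized by a DC function vanishing on $A$.}
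\medskip

This gives the conjecture of \cite{PRZ}, in the stronger form with surfaces (Corollary \ref{wdc}).
\medskip

{\bf (F)}\quad {\it Every compact locally WDC set in $\R^d$ is a finite disjoint union of relatively open subsets of DC surfaces.}
\medskip

We do not classify the germs of sets with positive reach for $d\geq3$. In Section \ref{ex} we show that several natural strengthenings of (C) are false. In particular, for a three-dimensional $A\subset\R^4$ the set $A^{(2)}$ need not have a finite partition of the above type. So (C) cannot be obtained by refining the decomposition in (A).

\section{Preliminaries}

\subsection{Basic definitions}
We write $\overline B(x,r)$ for the closed ball, $\pi_W$ for the orthogonal projection onto a subspace $W$, $\Lip g$ for the Lipschitz constant of $g$, and $\Fix r$ for the set of fixed points of $r$. For a nonempty closed $A\subset\R^d$, $\reach A$ is the supremum of all $\tau\ge0$ such that each $z$ with $\dist(z,A)<\tau$ has a unique nearest point $\Pi_A(z)$ in $A$. The tangent and normal cones are denoted by $\Tan(A,a)$ and $\Nor(A,a)$.

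A function is {\it DC} if it is a difference of two convex functions, and a mapping is DC if its coordinates are. A compact set $A$ is {\it WDC} if $A=\{\vf=0\}$ for a DC function $\vf\geq0$ on $\R^d$ (an {\it aura}) whose Clarke subgradients are bounded away from $0$ on $U\setminus A$, for some neighbourhood $U$ of $A$. A set is {\it locally WDC} if it agrees with a compact WDC set near each of its points.

For Euclidean spaces $X,Y$, let $\D=\D(X,Y)$ be the class of mappings whose coordinates, in an orthonormal basis, are differences of {\it Lipschitz} convex functions on $X$. The mapping has {\it size} at most $M$ if these functions can be chosen $M$-Lipschitz. On any given ball, a DC mapping agrees with a member of $\D$.

A {\it $\D$-surface} of dimension $k\in\{0,\dots,d\}$ is a set $\{w+g(w):w\in W\}$, where $W\subset\R^d$ is a $k$-dimensional subspace and $g\in\D(W,W^\perp)$. Its size is that of $g$. It is a DC surface in the sense of \cite{RZ}, where $g$ is only required to be Lipschitz and DC. A {\it wall} in $\R^m$ is the range of a bilipschitz mapping from $\D(\R^{m-1},\R^m)$.

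\begin{definition}
A {\it DC stratification} of a closed set $X\subset\R^d$ is a locally finite partition of $X$ into nonempty relatively open subsets of $\D$-surfaces ({\it strata}) such that, for each $m$, the union $X_m$ of the strata of dimension at most $m$ is closed.
\end{definition}

\subsection{DC mappings and surfaces}
In Lemma \ref{calc}\,(i)--(iii) and in Lemmas \ref{lin} and \ref{cell}, {\it the number, the sizes and the bilipschitz constants of the objects produced are bounded in terms of the dimensions, the number and sizes of the given mappings, and the constants $c,\ep$.} Without these bounds, Lemma \ref{calc}\,(i)--(iii) is due to Hartman \cite{Ha} and to Vesel\'y and Zaj\'\i\v cek \cite[Lemma 4.8, Theorem 5.2]{VZ}. We give proofs from which the bounds are apparent. The proof of (iii) uses an idea from \cite{Za} and \cite[Lemma 4.3]{RZ}.

\begin{lemma}\label{calc}
\begin{enumerate}
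\item[(i)] The class $\D$ is stable under linear combinations and compositions, hence under maxima, minima and taking the norm.
\item[(ii)] If $g$ is continuous, $g_1,\dots,g_n\in\D$ and $g(x)\in\{g_1(x),\dots,g_n(x)\}$ for all $x$, then $g\in\D$.
\item[(iii)] If $\Phi\in\D(\R^n,\R^n)$ is bijective and $|\Phi(x)-\Phi(x')|\ge c|x-x'|$ with $c>0$, then $\Phi^{-1}\in\D$.
\item[(iv)] A positively homogeneous mapping which is $C^2$ off the origin belongs to $\D$. So does $(v,a)\mapsto[v]_a$, where $[v]_a$ is the point of $\overline B(0,a^+)$ nearest to $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $u$ be convex and $L$-Lipschitz and let $g=(a_i-b_i)_i$ with convex $a_i,b_i$. Writing $u$ as a supremum of affine functions, we see that $u\circ g+L\sum(a_i+b_i)$ is convex. This implies the assertion.

(ii) We may assume that the $g_i$ are real valued and, after adding a common function, convex. Then $\Lip g\le\max\Lip g_i$, and we claim that $w:=g+\sum_{i<j}\max(g_i,g_j)$ is convex. Restrict all functions to a line and fix $t$. There are $i,j$ and $s_l\downarrow0$ with $g=g_i$ at $t+s_l$ and $g=g_j$ at $t-s_l$. Then $g+\max(g_i,g_j)\ge g_i+g_j$ at $t\pm s_l$, with equality at $t$. It follows (also when $i=j$) that $w(t+s_l)+w(t-s_l)\ge2w(t)$. Hence no sum of $w$ and a strictly convex quadratic polynomial has a local maximum, and so $w$ is convex.

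(iii) Write $\Phi=(a_i-b_i)_i$ and $u:=\sum(a_i+b_i)$. The function
$$H(x,y):=2\sum_i\max(a_i(x),b_i(x)+y_i)=u(x)+\sum_i y_i+\sum_i|\Phi_i(x)-y_i|$$
is convex and Lipschitz. So $m_q(y):=\inf_x(H(x,y)-\langle q,x\rangle)$ is either identically $-\infty$, or convex with $\Lip m_q\le\Lip H$. If $\dist(q,\partial u(\Phi^{-1}(y)))\le c$, the infimum is attained at $\Phi^{-1}(y)$. Fix a finite $(c/2)$-net of $\overline B(0,\Lip u)$. For each $y$ there is $q$ in this net with
$$\Phi^{-1}(y)=\tfrac2c\big(m_q(y)-m_{q+ce_i/2}(y)\big)_{i=1}^n,$$
and (ii) applies.

(iv) The Hessian of a coordinate at $x\ne0$ annihilates $x$ and has norm $O(1/|x|)$. So adding a large multiple of $|x|$ makes the coordinate convex. Finally, $[v]_a$ is a continuous selection from $v$, $0$ and a mapping of this kind which equals $av/|v|$ for $|a|\le|v|$.
\end{proof}

\begin{lemma}\label{lin}
Let $c>0$.
\begin{enumerate}
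\item[(i)] Let $\Psi\in\D(\R^m,\R^d)$ and let $L$ be linear, with $|Lv|\ge c|v|$ for all $v$ and $\Lip(\Psi-L)\le c/2$. Then $\Psi$ is a bilipschitz mapping onto an $m$-dimensional $\D$-surface.
\item[(ii)] If $w\in\D(\R^m,\R)$, $|\ell|\ge c$ and $\Lip(w-\langle\ell,\cdot\rangle)\le|\ell|/2$, then $\{w=0\}$ is a wall.
\end{enumerate}
\end{lemma}

\begin{proof}
A $\frac12$-Lipschitz perturbation of the identity is a bilipschitz bijection. For (i), apply this fact and Lemma \ref{calc}\,(iii) to $\pi_W\circ\Psi\circ L^{-1}$, where $W:=L(\R^m)$. For (ii), assume $\ell=e_m$ and apply them to $x\mapsto(x_1,\dots,x_{m-1},w(x))$.
\end{proof}

\begin{lemma}\label{cell}
Let $g\in\D(\R^m,\R^n)$, $m\ge1$ and $\ep>0$. Then $\R^m$ is a finite union of closed sets $D$ with nonempty interior such that $\partial D$ is covered by finitely many walls and $g=g_D$ on $D$, where $g_D\in\D(\R^m,\R^n)$ differs from a linear mapping by an $\ep$-Lipschitz one.
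\end{lemma}

\begin{proof}
Members with empty interior can be deleted from any finite closed cover of $\R^m$, so we ignore this condition. Taking intersections, we may then assume that $g$ is a Lipschitz convex function. Let $g^*$ be its conjugate and $\eta:=\ep/4$. For compact $Q\subset\R^m$ put
$$g_Q(x):=\max_{p\in Q}(\langle p,x\rangle-g^*(p)).$$
This function is either identically $-\infty$, or convex with $\Lip g_Q\le\Lip g$. In the latter case $\Lip(g_Q-\langle q,\cdot\rangle)\le\varrho$ whenever $Q\subset\overline B(q,\varrho)$.

Let $q$ run through a finite $\eta$-net of the bounded set $\{g^*<\infty\}$. Put $P:=\overline B(q,\eta)$, $B:=\overline B(q,4\eta)$ and $D:=\{g_P\ge g_{\partial B}\}$. These sets cover $\R^m$, since $x\in D$ whenever $\partial g(x)$ meets $P$. If $x\in D$, the concave function $p\mapsto\langle p,x\rangle-g^*(p)$ cannot exceed $g_P(x)$ outside $B$. Hence $g=g_B$ on $D$.

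Cover $\partial B$ by finitely many sets $Q_i=\partial B\cap\overline B(q_i,\eta)$ with $q_i\in\partial B$. Then $\partial D$ is covered by the sets $\{g_{Q_i}-g_P=0\}$ with $g_{Q_i}$ finite. They are walls by Lemma \ref{lin}\,(ii) with $\ell=q_i-q$.
\end{proof}

\section{Fixed points of DC mappings}

\begin{definition}
A {\it fixing system} with parameters $(M,\nu,\tau)$ for a closed set $X\subset\R^d$ is a family of mappings $r_j\in\D(\R^d,\R^d)$ of size at most $M$ such that
$$r_j(\R^d)\subset X=\bigcup_l\Fix r_l,\qquad \diam r_j(\R^d)\le\tau,$$
and each set of diameter at most $\tau$ meets $\Fix r_l$ for at most $\nu$ indices $l$.
\end{definition}

\begin{proposition}\label{strat}
If $X$ has a fixing system with parameters $(M,\nu,\tau)$, then it has a DC stratification. Moreover, with $N=N(d,M,\nu)$, the surfaces have size at most $N$ and each set of diameter at most $\tau$ meets at most $N$ strata.
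\end{proposition}

\begin{proof}
By a {\it piece} of dimension $k$ we mean a closed set $Y\subset X$ together with a $k$-dimensional $\D$-surface containing it. Its {\it edge} is the boundary of $Y$ relative to this surface. Call a family of pieces {\it complete} if the edge of each member is covered by members of smaller dimension. We prove the following by induction on $m$.
\smallskip

{\it Claim. If $\Phi\in\D(\R^m,\R^d)$ satisfies $|\Phi(x)-\Phi(x')|\ge c|x-x'|$, $c>0$, then each set $\Fix r_j\cap\Phi(\R^m)$ is covered by a finite complete family of pieces of dimension at most $m$, contained in the closed $(m+1)\tau$-neighbourhood of $\Fix r_j$. Their number and the sizes of their surfaces are bounded in terms of $d,M,\nu,c$ and the size of $\Phi$.}
\smallskip

This is trivial if $m=0$ or $\Fix r_j=\emptyset$. Otherwise put $e:=r_j\circ\Phi-\Phi$ and apply Lemma \ref{cell} to $(\Phi,e)$ with $\ep:=c/16$. For each of the sets $D$ we get $\Phi_D,e_D\in\D$ which agree with $\Phi,e$ on $D$, and linear mappings $L,E$ with
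$$\Lip(\Phi_D-L)\le\ep,\qquad\Lip(e_D-E)\le\ep.$$
Since $D$ has interior points, $|Lv|\ge(c-\ep)|v|$. It suffices to cover $\Phi(D\cap\{e=0\})$.

If $\|E\|>2\ep$, choose a unit vector $y$ with $|E^Ty|>2\ep$. By Lemma \ref{lin}\,(ii), $\{\langle y,e_D\rangle=0\}$ is a wall, and it contains $D\cap\{e=0\}$. We apply the induction hypothesis to $\Phi$ composed with a parametrization of this wall.

If $\|E\|\le2\ep$, then $\Psi:=\Phi_D+e_D$ satisfies $\Lip(\Psi-L)\le4\ep\le(c-\ep)/2$. By Lemma \ref{lin}\,(i), it is a bilipschitz mapping onto a $\D$-surface. So
$$Y:=\Psi(D)=r_j(\Phi(D))\subset X$$
is an $m$-dimensional piece containing $\Phi(D\cap\{e=0\})$. Its edge $\Psi(\partial D)$ is covered by the $\Psi$-images of finitely many walls. Being a subset of $r_j(\R^d)$, the edge is also covered by the at most $\nu$ sets $\Fix r_l$ which meet $r_j(\R^d)$. We add to $Y$ the families which the induction hypothesis provides for these images and these $l$. The Claim is proved.

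Now take $m=d$, $\Phi=\id$ and unite the families over all $j$. We obtain a complete family covering $X$, and a set of diameter at most $\tau$ meets at most $N(d,M,\nu)$ of its members. Order the family linearly so that the dimension does not decrease, and remove from each piece the union of the preceding ones. This union is closed and contains the edge of the piece, so the remainder is open in the corresponding surface. The nonempty remainders partition $X$, and $X_m$ is the union of the pieces of dimension at most $m$.
\end{proof}

A Lipschitz path whose derivative has bounded variation and is bounded away from $0$ has a unit tangent of bounded variation. So it is a curve with finite turn (see \cite{Du} for this notion).

\begin{proposition}\label{turn}
If $X$ has a fixing system, then any two points in one component of $X$ can be joined in $X$ by a curve with finite turn.
\end{proposition}

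\begin{proof}
Paths of the above kind can be concatenated, so it suffices to join a given $a\in X$ with all sufficiently close $b\in X$. The sets $\Fix r_j$ form a locally finite closed cover, so we may assume $a,b\in\Fix r_j$, where only finitely many $j$ come into account. Write $b=a+\ell v$ with $|v|=1$, $\ell>0$, and put $\gamma(s):=r_j(a+sv)$ for $s\in[0,\ell]$.

For a Lipschitz convex $u$, the derivative of $s\mapsto u(a+sv)$ has variation at most
$$\ell^{-1}\big(u(a+2\ell v)-u(a+\ell v)\big)-u'_+(a,v)$$
on $(0,\ell)$. This tends to $0$ with $\ell$, uniformly in $v$. So $\gamma'$ has variation at most $1/2$ if $\ell$ is small. Its mean value is $v$, hence $|\gamma'|\ge1/2$.
\end{proof}

\section{Stratification of sets with positive reach}

Let $f$ be a Lipschitz convex function on $\R^d$ which is bounded below. For a subspace $V$ and $\rho>0$ put
$$f_{V,\rho}(x):=\inf_{v\in V}(f(x+v)+\rho|v|),\qquad\delta_{V,\rho}:=f-f_{V,\rho}\ge0.$$
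The function $f_{V,\rho}$ is convex, $\Lip f_{V,\rho}\le\Lip f$, and it is $\rho$-Lipschitz on each translate of $V$. Let $\partial_Vf(x)\subset V$ be the subdifferential of $f|_{x+V}$ at $x$. Then $\delta_{V,\rho}(x)=0$ if and only if $\partial_Vf(x)$ meets $\overline B(0,\rho)$. Also, $\delta_{W,\rho'}\le\delta_{V,\rho}$ if $W\subset V$ and $\rho'\ge\rho$.

The first step of the next proof is modelled on the Steiner point of a convex set truncated by a ball, cf.\ \cite[Chapter 9]{AF}. The second step is needed because our target set is not convex.

\begin{lemma}\label{conv}
There are constants $\Lambda_k\ge1$ such that, for all $f,V,\rho$ as above with $\dim V=k$, there exists $r\in\D(\R^d,\R^d)$ with
$$r(x)-x\in V,\qquad|r(x)-x|\le\Lambda_k\,\delta_{V,\rho}(x)/\rho,\qquad\delta_{V,\Lambda_k\rho}(r(x))=0$$
for all $x$. The size of $r$ is bounded in terms of $d$ and an upper bound for $\Lip f/\rho$.
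\end{lemma}

\begin{proof}
For $k=0$ take $r=\id$. Let $k\ge1$ and $\Lambda:=\Lambda_{k-1}$. We may assume $\rho=1$. Write $\delta:=\delta_{V,4}$, and let $\av$ denote the average over $q$ in the unit ball of $V$.

{\it Step 1.} For $q$ in this ball and $t\in\R$ put
$$H(x,t,q):=\min_{v\in V}\big(f(x+v)-\langle q,v\rangle+(\Lip f+2)(|v|-t)^+\big).$$
This function is convex and Lipschitz in $(x,t)$, uniformly in $q$, and concave in $q$. Take $t:=\delta_{V,1}(x)$. The minimizers are those of $f(x+v)-\langle q,v\rangle$ on $\{|v|\le t\}$. For almost every $q$ the minimizer is unique and equals $v(q):=-\nabla_qH(x,t,q)$. Put
$$\bar v:=\av v(q),\qquad x_0:=x+\bar v,\qquad s:=\av|v(q)-\bar v|\le2t.$$
By the divergence theorem, $\bar v$ is a constant multiple of the integral of $H(x,t,q)\,q$ over the unit sphere of $V$. Splitting the coordinates of $q$ into positive and negative parts, we see that $x\mapsto x_0$ belongs to $\D$, with controlled size.

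We claim that $\partial_Vf(x+v(q))$ contains a vector $p(q)$ with $|p(q)|\le4$. This is clear if $t=0$ or $|v(q)|<t$. Otherwise it contains $p(q)=q-\lambda v(q)/t$ for some $\lambda\ge0$. Since $f(x+v(q))\ge f(x)-2t$ by the choice of $t$, we get
$$f(x)\ge f(x+v(q))-\langle p(q),v(q)\rangle\ge f(x)-3t+\lambda t.$$
So $\lambda\le3$, as required. By Jensen's inequality, $f(x_0)\le\av f_{V,4}(x+v(q))\le f_{V,4}(x_0)+4s$. Thus $\delta(x_0)\le4s$.

{\it Step 2.} Let $e_1,\dots,e_k$ be an orthonormal basis of $V$, $V_i:=V\cap e_i^\perp$, and
$$\rho_1:=16k^2\Lambda(1+2\Lambda^2)^k,\qquad\rho_{i+1}:=\Lambda\rho_i+8k(\Lambda\rho_i+4),\qquad\Lambda_k:=\rho_{k+1}.$$
Let $r_i$ correspond to $(V_i,\rho_i)$ by the induction hypothesis. Put $x_i:=r_i(x_{i-1})$ and $r(x):=x_k$. We have $|x_i-x_{i-1}|\le\Lambda\delta(x_{i-1})/\rho_i$. Since $\delta_{V_i,\Lambda\rho_i}(x_i)=0$, also $f(x_i)\le f(x_{i-1})+\Lambda\rho_i|x_i-x_{i-1}|$. Hence
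$$\delta(x_i)\le\delta(x_{i-1})+(\Lambda\rho_i+4)|x_i-x_{i-1}|\le(1+2\Lambda^2)\delta(x_{i-1}).$$
The choice of $\rho_1$ now gives $|x_i-x_0|\le s/(4k)$ for all $i$. In particular, $|r(x)-x|\le2t$.

If $s=0$, then $r(x)=x_0$ and $\delta(x_0)=0$, and we are done. If $s>0$, choose $i$ with $\av|\langle v(q)-\bar v,e_i\rangle|\ge s/k$. Since $v(q)-\bar v$ has average $0$, the vectors $w(q):=x+v(q)-x_i$ satisfy
$$\av\langle w(q),e_i\rangle^+\ge\frac s{4k},\qquad\av\langle w(q),e_i\rangle^-\ge\frac s{4k},\qquad\av|w(q)|\le2s.$$
Choose $p'\in\partial_{V_i}f(x_i)$ with $|p'|\le\Lambda\rho_i$, and extend it by the Hahn--Banach theorem to $p=p'+\mu e_i\in\partial_Vf(x_i)$. Monotonicity of $\partial_V f$ gives $\langle p(q)-p,w(q)\rangle\ge0$, so
$$\big(\mu\langle w(q),e_i\rangle\big)^+\le(\Lambda\rho_i+4)|w(q)|.$$
Averaging, we get $|\mu|\le8k(\Lambda\rho_i+4)$, and hence $\delta_{V,\rho_{i+1}}(x_i)=0$. So $r_{i+1},\dots,r_k$ fix $x_i$, and $\delta_{V,\Lambda_k}(r(x))=0$.
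\end{proof}

\begin{theorem}\label{main}
Let $A\subset\R^d$ with $\reach A\ge\tau$, $0<\tau<\infty$, and let $X=A$ or $X=\partial A$.
\begin{enumerate}
\item[(i)] $X$ has a DC stratification whose surfaces have size at most $N(d)$ and such that each ball of radius $\tau$ meets at most $N(d)$ strata.
\item[(ii)] If $A$ is compact, $X$ has a DC stratification with at most $N(d)(1+\diam A/\reach A)^d$ strata.
\item[(iii)] Any two points in one component of $X$ can be joined in $X$ by a curve with finite turn.
\end{enumerate}
\end{theorem}

\begin{proof}
The function
$$g(z):=\sup_{a\in A}\big(\langle z,a\rangle-\tfrac12|a|^2\big)=\tfrac12\big(|z|^2-\dist(z,A)^2\big)$$
is convex, and $\nabla g(z)=\Pi_A(z)$ if $\dist(z,A)<\tau$, see \cite[Theorem 4.8\,(5)]{Fe}. Fix $z$ with $\dist(z,A)\le\tau/2$ and put
$$f(x):=\max_{|p|\le\tau/4}(\langle p,x\rangle-g(z+p)).$$
Then $f$ is convex, $(\tau/4)$-Lipschitz and bounded below. By duality, a vector $p$ with $|p|<\tau/4$ belongs to $\partial f(x)$ if and only if $x=\Pi_A(z+p)$. Lemma \ref{conv} with $V=\R^d$ and $\rho:=\tau/(8\Lambda_d)$ gives $r_z\in\D$ of size at most $M(d)$ with
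$$\Pi_A(\overline B(z,\rho))\subset\Fix r_z\subset r_z(\R^d)\subset\Pi_A(\overline B(z,\tau/8))\subset\overline B(z,\tau).$$

Put $S:=A$ in the case $X=A$, and $S:=\{z:\dist(z,A)=\tau/2\}$ in the case $X=\partial A$. Then $\Pi_A(S)=X$ (see \cite[Proposition 3.1\,(v), (vi)]{RZ}) and $r_z(\R^d)\subset X$ for $z\in S$. Let $z$ run through a maximal $\rho$-separated subset of $S$. The mappings $r_z$ form a fixing system for $X$ with parameters $(M(d),\nu(d),2\tau)$. So (i) and (iii) follow from Propositions \ref{strat} and \ref{turn}. To get (ii), use (i) with $\tau=\reach A$, or with any $\tau>\diam A$ if $\reach A=\infty$.
\end{proof}

\begin{remark}\label{recover}
Let $X=A$ and $\dim A=k\ge1$. Then all strata have dimension at most $k$. If $a$ lies in a $k$-dimensional stratum, then $\Tan(A,a)$ projects onto a $k$-dimensional space. As it is a convex cone of dimension at most $k$ \cite[Remark 4.15]{Fe}, it is itself a $k$-dimensional space. Thus $A^{(k-1)}\subset X_{k-1}$. So we obtain both coverings of \cite[Theorem 7.5]{RZ}, now by pairwise disjoint open parts of DC surfaces which lie in $A$.
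\end{remark}

\section{DC retracts and WDC sets}

Fix a function $\vf=f-h\ge0$ on $\R^d$, where $f,h$ are convex and $\frac12$-Lipschitz. Put $F:=f+h$ and $Z:=\{\vf=0\}$.

Let $V$ be a subspace and $C\ge1$. The ball $B_V(x,R):=\overline B(x,R)\cap(x+V)$ is called {\it $C$-regular} if there is a continuous $T:B_V(x,R)\to Z\cap(x+V)$ with $|T(z)-z|\le C\vf(z)$. For $K\ge1$ put
$$G_K(V,C):=\{x\in\R^d:\ B_V(x,K\vf(x))\text{ is $C$-regular}\}.$$
A {\it $V$-move} is a mapping $r\in\D(\R^d,\R^d)$ such that $r(x)-x\in V$ and $|r(x)-x|\le L\vf(x)$ for all $x$, with some constant $L$. For such $r$ we have $\vf(r(x))\le(1+L)\vf(x)$ and
\begin{equation}\label{ball}
B_V\big(r(x),K\vf(r(x))\big)\subset B_V\big(x,(L+K+KL)\vf(x)\big).
\end{equation}
Each $V$-move fixes all points of $Z$, and a composition of $V$-moves is a $V$-move. So we can try many moves one after another: once a point has reached $Z$, it stays there.

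\begin{proposition}\label{move}
For each $V$ and $C$ there are a $V$-move $r$ and $K\geq1$ such that $r(G_K(V,C))\subset Z$.
\end{proposition}

The proof distinguishes regions in which $F$ is almost affine in some direction, almost conical annuli, and their cores. This scheme is familiar from quantitative stratification, cf.\ \cite{CN}.

\begin{proof}
We use induction on $k=\dim V$. If $k=0$, then $G_K(V,C)\subset Z$. Let $k\ge1$, write $G_K:=G_K(V,C)$, and put $\ep:=1/(4C)$. By a move we mean a $V$-move.

Call a decreasing family $(E_K)_{K\ge1}$ of sets {\it solvable} if $r(E_K)\subset Z$ for some move $r$ and some $K$. Call it {\it stable} if for each move $r$ and each $K$ there is $K'$ with $r(E_{K'})\subset E_K$. Composing the corresponding moves, we see that
\begin{equation}\label{union}
\text{the union of finitely many stable solvable families is solvable.}
\end{equation}

{\it Step 1. There are a move $r_0$ and $K_0\ge1$ such that $r_0(x)\in Z$ whenever $x\in G_{K_0}$ and, for some $0\ne v\in V$,}
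\begin{equation}\label{flat}
F(x+v)+F(x-v)-2F(x)+6K_0\vf(x)\le\ep|v|.
\end{equation}

For a unit vector $e\in V$, let $E^e_K$ be the set of all $x\in G_K$ such that $\vf$ is $2\ep$-Lipschitz on each segment in $B_V(x,K\vf(x))$ parallel to $e$. This family is stable by \eqref{ball}. Put $W:=V\cap e^\perp$. Let $x\in E^e_K$, let $T$ witness the regularity, and let $S$ be $T$ followed by the orthogonal projection onto $x+W$. For $z\in x+W$ with $B_V(z,C\vf(z))\subset B_V(x,K\vf(x))$ we have
$$|S(z)-z|\le C\vf(z),\qquad\vf(S(z))\le2\ep|S(z)-T(z)|\le\vf(z)/2.$$
Suppose $K\ge K'+2C(1+K')$. Then all iterates of $S$ are defined on $B_W(x,K'\vf(x))$, and they converge uniformly to a mapping which shows that this ball is $2C$-regular. Thus $E^e_K\subset G_{K'}(W,2C)$, and $(E_K^e)$ is solvable by the induction hypothesis. By \eqref{union}, there are $r_0,K_0$ with $r_0(E^e_{K_0})\subset Z$ for all $e$ in a finite $\ep$-net of the unit sphere of $V$.

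Now let $x\in G_{K_0}\setminus Z$ satisfy \eqref{flat}. If $f|_{x+V}$ and $h|_{x+V}$ are differentiable at $z\in B_V(x,K_0\vf(x))$, then convexity and $\vf\ge0$ give
$$\pm\vf'(z)v\le\vf(z)-\vf(z\mp v)+F(z+v)+F(z-v)-2F(z)\le\ep|v|.$$
This holds almost everywhere in the ball. So $x\in E^e_{K_0}$ for an element $e$ of the net close to $v/|v|$, and Step 1 is complete.
\smallskip

{\it Step 2. A second induction.} Fix $\eta>0$ with
\begin{equation}\label{eta}
(7+36K_0)\eta\le\ep,\qquad4\sqrt k\,\eta\le c_0:=(\ep/8)^k(2\sqrt k)^{1-k}.
\end{equation}
Take a finite $\eta$-net $\{p_j\}$ of the unit ball of $V$ and put
$$F_j(x):=\inf_{v\in V}\big(F(x+v)-\langle p_j,v\rangle+\eta|v|\big).$$
Let $J$ be the set of those $j$ for which $F_j\not\equiv-\infty$. For $j\in J$, the function $F_j$ is convex and $1$-Lipschitz, and
\begin{equation}\label{aff}
|F_j(x+v)-F_j(x)-\langle p_j,v\rangle|\le\eta|v|,\qquad v\in V.
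\end{equation}
The functions $d_j:=F-F_j\ge0$ are $2$-Lipschitz. At each $x$ one of them vanishes, since some $p_j$ is within $\eta$ of $\partial_VF(x)$. For $I\subset J$ put
$$G^I_K:=\{x\in G_K:\ d_j(x)\ge K\vf(x)\text{ for all }j\in J\setminus I\}.$$
These families are stable, $G_K^\emptyset\subset Z$ and $G_K^J=G_K$. Moreover,
\begin{equation}\label{max}
F=\max_{j\in I}F_j\quad\text{on }B_V(x,K\vf(x)/3),\quad\text{if }x\in G^I_K\setminus Z.
\end{equation}
We prove by induction on the cardinality of $I$ that $(G_K^I)$ is solvable. Let $I\ne\emptyset$.

Suppose first that there is a unit $e\in V$ with $|\langle p_i-p_j,e\rangle|\le\ep/4$ for all $i,j\in I$. For $x\in G^I_K\setminus Z$ and $v:=K\vf(x)e/3$, \eqref{aff} and \eqref{max} give
$$F(x+v)+F(x-v)-2F(x)\le(\ep/4+2\eta)|v|\le\ep|v|/2.$$
So \eqref{flat} holds if $K\ge36K_0/\ep$, and then $r_0(G_K^I)\subset Z$. In the rest of the proof we assume that there is no such $e$.
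\smallskip

{\it Step 3. The centre.} We can choose $j_0,\dots,j_k\in I$ so that each $p_{j_i}$, $i\geq1$, has distance at least $\ep/8$ from the affine hull of the preceding points. The linear mapping $Lv:=(\langle p_{j_i}-p_{j_0},v\rangle)_{i=1}^k$ has $|\det L|\ge(\ep/8)^k$ and $\|L\|\le2\sqrt k$. So $|Lv|\ge c_0|v|$ on $V$. By \eqref{eta} and \eqref{aff}, the mapping $\Theta:=(F_{j_i}-F_{j_0})_{i=1}^k$ satisfies
$$|\Theta(x+v)-\Theta(x)-Lv|\le c_0|v|/2,\qquad v\in V.$$
Hence $(\pi_{V^\perp},\Theta)$ is a bilipschitz bijection of $\R^d$ onto $V^\perp\times\R^k$. So $\Theta$ has exactly one zero $c(x)$ in $x+V$, and $c\in\D$ by Lemma \ref{calc}\,(iii). Define functions from $\D$ by
$$d_I:=\max_{j\in I}d_j,\qquad s(x):=|x-c(x)|,\qquad t(x):=d_I(c(x))+\vf(c(x)).$$
Note that moves do not change $c(x)$ and $t(x)$.

We have $c_0s/2\le|\Theta|\le\sqrt k\,d_I$ and $t\le d_I+\vf+3s$. So $t+s\le C_1(d_I+\vf)$ for a constant $C_1$. By \eqref{union} and the hypothesis of the second induction, there are a move $r_1$ and $K_1$ with $r_1(G_{K_1}^{I\setminus\{j\}})\subset Z$ for all $j\in I$. Put $\beta:=1/(C_1(K_1+1))$. Since $\vf\le\beta(t+s)$ implies $d_I\ge K_1\vf$, we get
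\begin{equation}\label{small}
r_1(z)\in Z\quad\text{if }z\in G^I_{K_1}\text{ and }\vf(z)\le\beta(t(z)+s(z)).
\end{equation}

{\it Step 4. The annulus.} For $z\in\R^d$ write $c,s,t$ for $c(z),s(z),t(z)$, and put
$$z'=r_2(z):=c+[z-c]_{\max(t/\eta,\ s-\vf(z)/\eta)},\qquad s':=|z'-c|.$$
Then $|z'-z|\le\vf(z)/\eta$, so $r_2$ is a move by Lemma \ref{calc}\,(iv). We claim that there is a constant $\Lambda$ such that
\begin{equation}\label{neck}
\begin{gathered}
\text{if $z'\in G_{K_0}$ and $F=\max\nolimits_{j\in I}F_j$ on $B_V(c,2s)$,}\\
\text{then $r_0(z')\in Z\cup B_V(c,\Lambda t)$.}
\end{gathered}
\end{equation}
If $s'\le t/\eta$, then $\vf(z')\le t+t/\eta$. As $r_0$ is a move, $r_0(z')\in B_V(c,\Lambda t)$ for a suitable constant $\Lambda$.

Otherwise $s'=s-\vf(z)/\eta>t/\eta$, so $t<\eta s'$ and $\vf(z)<\eta s$. Since $F(c)-t\le F_j(c)\le F(c)$ for $j\in I$, \eqref{aff} gives
\begin{equation}\label{cone}
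\big|F(c+v)-F(c)-\max_{j\in I}\langle p_j,v\rangle\big|\le t+\eta|v|,\qquad v\in V,\ |v|\le2s.
\end{equation}
With $\lambda:=s'/s$ we deduce
$$(1-\lambda)F(c)+\lambda F(z)-F(z')\le\lambda(t+\eta s)+t+\eta s'\le4\eta s'.$$
As $f$ is convex, the same bound holds with $h$ in place of $F$, and therefore
$$\vf(z')\le(1-\lambda)\vf(c)+\lambda\vf(z)+4\eta s'\le6\eta s'.$$
For $v:=z'-c$, \eqref{cone} also gives $F(z'+v)+F(z'-v)-2F(z')\le3t+4\eta s'\le7\eta s'$. By \eqref{eta}, the point $z'$ satisfies \eqref{flat}. So $r_0(z')\in Z$, which proves \eqref{neck}.
\smallskip

{\it Step 5. The core.} Let $\mathcal K$ be the set of all $1$-Lipschitz $\psi:V\to[0,\infty)$ with $\psi(0)\le1$ for which there is a continuous $T:B_V(0,\Lambda)\to\{\psi=0\}$ with $|T(v)-v|\le C\psi(v)$. Every such $T$ has values in $B':=B_V(0,\Lambda+C(1+\Lambda))$. Put $\delta:=\beta/(C+3)$. By the Arzel\`a--Ascoli theorem there are $\psi_1,\dots,\psi_n\in\mathcal K$ such that each $\psi\in\mathcal K$ satisfies $|\psi-\psi_i|\le\delta$ on $B'$ for some $i$.

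Let $T_i$ correspond to $\psi_i$, and choose a smooth compactly supported $S_i:V\to V$ with $|S_i-T_i|\le\delta$ on $B_V(0,\Lambda)$. The mapping $(v,t)\mapsto tS_i(v/t)$, extended by $0$ for $t\le0$, is in $\D$ by Lemma \ref{calc}\,(iv). Writing again $c=c(z)$ and $t=t(z)$, we define moves $m_i$ by
$$y_i(z):=c+tS_i\big((z-c)/t\big),\qquad m_i(z):=z+[y_i(z)-z]_{C\vf(z)}.$$

Consider a translate of $V$ on which $t>0$ and $B_V(c,\Lambda t)$ is $C$-regular. Then $\psi(v):=\vf(c+tv)/t$ belongs to $\mathcal K$. Choose $i$ for $\psi$ as above. For $z\in B_V(c,\Lambda t)$ we have
$$\vf(y_i(z))\le2\delta t,\qquad|y_i(z)-z|\le C\vf(z)+(C+1)\delta t.$$
Hence $|m_i(z)-y_i(z)|\le(C+1)\delta t$. So, for this $i$,
\begin{equation}\label{core}
\vf(m_i(z))\le\beta t\quad\text{for all }z\in B_V(c,\Lambda t).
\end{equation}

{\it Step 6. Conclusion.} Let $r$ be the move obtained by applying, from left to right,
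$$r_1;\quad r_2,r_0,m_1,r_1;\quad r_2,r_0,m_2,r_1;\quad\dots;\quad r_2,r_0,m_n,r_1.$$
Let $K\ge K_1$ and $x\in G^I_K\setminus Z$. If $\vf(x)\le\beta(t(x)+s(x))$, then already $r_1(x)\in Z$ by \eqref{small}.

Suppose that $t(x)+s(x)<\vf(x)/\beta$. All points $z$ visited in the process satisfy $|z-x|\le L\vf(x)$, with $L$ independent of $x$ and $K$. So, if $K$ is large enough (independently of $x$), the balls $B_V(c,2s(z))$ and $B_V(c,\Lambda t)$ lie in $B_V(x,K\vf(x)/3)$. By stability we may also assume that all these $z$ belong to $G^I_{\max(K_0,K_1)}$.

By \eqref{max} and \eqref{neck}, after each pair $r_2,r_0$ the current point lies in $Z\cup B_V(c,\Lambda t)$. If $t=0$, this set is $Z$, because $\vf(c)\le t$. If $t>0$, the ball $B_V(c,\Lambda t)$ is $C$-regular, so \eqref{core} holds for some $i$. By \eqref{small}, the point is in $Z$ at the end of the $i$th block. Thus $r(G^I_K)\subset Z$, and both inductions are complete.
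\end{proof}

\begin{theorem}\label{retract}
For a nonempty compact set $A\subset\R^d$, the following are equivalent.
\begin{enumerate}
\item[(i)] There is a DC mapping $r:\R^d\to\R^d$ which is the identity on $A$ and maps a neighbourhood of $A$ into $A$.
\item[(ii)] There are a DC function $\vf$ on $\R^d$ vanishing on $A$, an open set $U\supset A$ and a continuous $T:U\to A$ with $|T(x)-x|\le\vf(x)$ on $U$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (i) holds, take $T=r$ and $\vf=|r-\id|$. Assume (ii), with $U$ bounded. After changing $\vf$ outside $U$ and dividing it by a constant $C\ge1$, we may suppose that $\vf$ is as at the beginning of this section and $|T(x)-x|\le C\vf(x)$ on $U$. Then $Z\cap U=A$. Take $r$ and $K$ from Proposition \ref{move} with $V=\R^d$. If $x$ is close enough to $A$, then $\overline B(x,K\vf(x))\subset U$ and $r(x)\in U$. So $x\in G_K(\R^d,C)$ and $r(x)\in Z\cap U=A$.
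\end{proof}

\begin{corollary}\label{wdc}
Every nonempty compact WDC set satisfies the conditions of Theorem \ref{retract}. Every compact set which locally agrees with sets satisfying these conditions has a finite DC stratification, and any two points in one of its components can be joined in it by a curve with finite turn. In particular, this holds for all compact locally WDC sets.
\end{corollary}

\begin{proof}
A nonempty compact WDC set $A$ has a Lipschitz proper DC aura $\vf$, see \cite[Section 2]{PRZ}. By the deformation lemma \cite[Lemma 3.1]{PRZ}, there are $\ep>0$ and a continuous $T:\{\vf<\ep\}\to A$ with $|T(x)-x|\le(2/\ep)\vf(x)$. This gives condition (ii).

Now let a compact set $X$ agree near $a\in X$ with a set which has a retraction $r$ as in (i). For small $\varrho>0$, the mapping $x\mapsto r(a+[x-a]_\varrho)$ belongs to $\D$, has values in $X$ and fixes $X\cap\overline B(a,\varrho)$. Finitely many such mappings form a fixing system for $X$, and Propositions \ref{strat} and \ref{turn} apply.
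\end{proof}

\section{Examples}\label{ex}

\begin{example}
(a) The set $\{1,\dots,n\}^d$, $n\geq2$, has reach $1/2$ and needs $n^d$ strata. So the order of the bound in Theorem \ref{main}\,(ii) is optimal.

(b) DC surfaces cannot be replaced by $C^1$ surfaces. Indeed, each vertex of a planar convex body would then be a stratum, and there can be infinitely many vertices.

(c) Let $K\subset[0,1]$ be the Cantor set. The set $X:=\{(x,y):0\le x\le1,\ |y|\le\dist(x,K)^2\}$ has positive reach \cite[Example 7.12]{RZ}. In any DC stratification, $X_0$ is finite and $X_1\supset\partial X$. Since $\partial X$ branches at each endpoint of a gap of $K$, the set $X_1\setminus X_0$ is never a manifold. Consequently, we cannot require the closure of each stratum to be a union of strata: under this condition each one-dimensional stratum would be open in $X_1\setminus X_0$.
\end{example}

If $k=\dim A=d$, then $A^{(k-1)}=\partial A$ has a DC stratification by Theorem \ref{main}. This can fail for $k<d$.

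\begin{example}
{\it There is a compact three-dimensional set $A\subset\R^4$ with positive reach such that $A^{(2)}$ is not a finite disjoint union of relatively open subsets of DC surfaces.}

In the interior of a closed disc $D\subset\R^2$, choose disjoint closed discs $D_n$ such that no finite union of rectifiable curves meets all of them. (For each $m$, use $16^m$ discs with mutual distances at least a fixed multiple of $8^{-m}$.) Let $\Omega_n\subset D_n$ be a thin open tubular neighbourhood of a smooth simple closed curve of length at least $2\pi$. There is a smooth $\theta:\overline{\Omega_n}\to\R/\pi\mathbb Z$ of degree one along this curve with $|\nabla\theta|\le1$. Put $\Omega:=\bigcup\Omega_n$. Choose a $C^2$ function $u:\R^2\to[0,1]$ with $\{u>0\}=\Omega$, $|\nabla u|\le\frac12$, $\|u''\|\le1$, and $u^2\|\theta''\|\le1$ on $\Omega$. Setting $\theta:=0$ off $\Omega$, define
$$A:=\{(z,\mu e^{i\theta(z)}):\ z\in D,\ \mu\in\R,\ |\mu|\le u(z)^2\}\subset\R^2\times\mathbb C.$$

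By \cite[Theorem 4.18]{Fe}, $A$ has positive reach if $\dist(b-a,\Tan(A,a))=O(|b-a|^2)$ uniformly for $a=(z,y)$ and $b=(z',y')$ in $A$. Put $h:=|z'-z|$. If $h\ge u(z)$, then $|y|+|y'|=O(h^2)$, and $\Tan(A,a)$ contains a vector $(z'-z,O(h^2))$. The latter is clear for $z\notin\Omega$, and for $z\in\Omega$ it follows by differentiating the section $\zeta\mapsto\lambda u(\zeta)^2e^{i\theta(\zeta)}$ through $a$. If $h<u(z)$, note that $u(z)/2\le u\le3u(z)/2$ on $B_z:=\overline B(z,u(z))$. On $B_z\times[-3u(z)^2,3u(z)^2]$, the mapping $(\zeta,\mu)\mapsto(\zeta,\mu e^{i\theta(\zeta)})$, defined by a branch of $\theta$, is bilipschitz and has bounded second derivative, with absolute constants. So the required estimate follows from the obvious one for the set $\{|\mu|\le u(\zeta)^2\}$.

Inspecting the tangent cones, we find $A^{(2)}=\{(z,\pm u(z)^2e^{i\theta(z)}):z\in D\}$. The part $\Sigma_n$ of this set over $\Omega_n$ is a relatively open smooth surface, and it is connected because $\theta$ has degree one. Suppose that $A^{(2)}$ has a finite partition as above. All parts have dimension at most two, and those of dimension at most one miss some $\Sigma_n$. By invariance of domain, the others meet $\Sigma_n$ in open sets. So $\Sigma_n$ lies in a single Lipschitz graph over a plane $W$.

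The tangent planes of $\Sigma_n$ tend to $\R^2\times\{0\}$ as $u\to0$, so $\pi_W$ is injective on $\R^2\times\{0\}$. Hence there is a real linear $L:\mathbb C\to\R^2$ such that $(z,y)\mapsto z+Ly$ is injective on $\Sigma_n$. Take $z\in\Omega_n$ with $u(z)$ small, and a continuous branch $y(\zeta)$ of $u(\zeta)^2e^{i\theta(\zeta)}$ on $B_z$. The mapping $\zeta\mapsto z+Ly(z)+Ly(\zeta)$ sends $B_z$ into itself, so it has a fixed point $z'$. The distinct points $(z,y(z))$ and $(z',-y(z'))$ of $\Sigma_n$ then have the same image, a contradiction.
\end{example}

\begin{thebibliography}{99}

\bibitem{AF}
J.-P. Aubin and H. Frankowska, {\it Set-Valued Analysis}, Birkh\"auser, Boston, 1990.

\bibitem{CN}
J. Cheeger and A. Naber, {\it Lower bounds on Ricci curvature and quantitative behavior of singular sets}, Invent. Math. {\bf 191} (2013), 321--339.

\bibitem{Du}
J. Duda, {\it Curves with finite turn}, Czechoslovak Math. J. {\bf 58} (2008), 23--49.

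\bibitem{Fe}
H. Federer, {\it Curvature measures}, Trans. Amer. Math. Soc. {\bf 93} (1959), 418--491.

\bibitem{Ha}
P. Hartman, {\it On functions representable as a difference of convex functions}, Pacific J. Math. {\bf 9} (1959), 707--713.

\bibitem{Ly}
A. Lytchak, {\it A note on subsets of positive reach}, Math. Nachr. {\bf 297} (2024); arXiv:2302.05157.

\bibitem{PR}
D. Pokorn\'y and J. Rataj, {\it Normal cycles and curvature measures of sets with d.c. boundary}, Adv. Math. {\bf 248} (2013), 963--985.

\bibitem{PRZ}
D. Pokorn\'y, J. Rataj and L. Zaj\'\i\v cek, {\it On the structure of WDC sets}, Math. Nachr. {\bf 292} (2019); arXiv:1703.09520.

\bibitem{RZ}
J. Rataj and L. Zaj\'\i\v cek, {\it On the structure of sets with positive reach}, Math. Nachr. {\bf 290} (2017), 1806--1829.

\bibitem{RZ2}
J. Rataj and L. Zaj\'\i\v cek, {\it A characterization of the local structure of two-dimensional sets with positive reach}, preprint, 2025, arXiv:2512.17606.

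\bibitem{VZ}
L. Vesel\'y and L. Zaj\'\i\v cek, {\it Delta-convex mappings between Banach spaces and applications}, Dissertationes Math. {\bf 289} (1989), 52~pp.

\bibitem{Za}
L. Zaj\'\i\v cek, {\it On the differentiation of convex functions in finite and infinite dimensional spaces}, Czechoslovak Math. J. {\bf 29} (1979), 340--348.

\end{thebibliography}
\end{document}
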